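\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\newcommand{\tS}{\tilde S}
\newcommand{\tC}{\tilde C}
\title[Class VII surfaces with a cycle]{The maximal divisor of a class VII surface with a cycle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dloussky's description of the curves on a surface $S$ in class VII$_0^+$ which has a cycle $C$ of rational curves. The trees growing from $C$ are chains, and no two of them start from the same curve. If the maximal divisor is disconnected, $S$ is an Inoue-Hirzebruch surface or a parabolic Inoue surface. From the recent proof of the Global Spherical Shell conjecture we take, and reprove, the construction of infinite divisors on the cyclic covering. The main difficulty is to show that their components are compact. We deduce this from Wente's inequality and one intersection number with the cycle. The configuration is then read off from the homology classes.
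\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Class VII$_0^+$ consists of the minimal compact complex surfaces $S$ with $b_1(S)=1$, $\kappa(S)=-\infty$ and $n:=b_2(S)>0$. Such a surface has finitely many curves, and their reduced sum is its \emph{maximal divisor}. A \emph{cycle} is a curve with normal crossings and rational components whose dual graph is a circle; a rational curve with one node is allowed. We prove the main theorem of G.~Dloussky's paper \cite{D20}.

\begin{Th}\label{main}
Suppose that a surface $S$ in class VII$_0^+$ contains a cycle $C$, and write $D=C+A$ for the connected component of the maximal divisor which contains $C$.

1) Every connected component of $A$ is a chain of nonsingular rational curves, attached to $C$ by one end, transversally and at a single point. Two of these chains never meet the same curve of $C$.

2) If the maximal divisor has a second connected component $C'$, then it equals $C+C'$, and so $A=0$. When $C^2<0$, $C'$ is a cycle and $S$ is an Inoue-Hirzebruch surface. When $C^2=0$, $C'$ is an elliptic curve and $S$ is a parabolic Inoue surface.
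\end{Th}

The last case is absent from the statement in \cite{D20}, but it occurs and has to be added. The formulas of \cite{D20} for the classes of $C$ and $D$ are recovered in Corollary \ref{formulas}. From the classification of surfaces in class VII we need only the following classical results. The three papers cited are also used in \cite{D20}.

\begin{Th}\label{quoted}
Let $S$ be in class VII$_0^+$.

a) {\rm (Enoki \cite{E})} If $S$ carries a nonzero effective divisor of square zero, it is an Enoki surface. Its curves are then a cycle of square zero with $n$ components and at most one elliptic curve, disjoint from the cycle. When the elliptic curve exists, $S$ is a parabolic Inoue surface.

b) {\rm (Nakamura \cite[(1.5)]{N2})} If $S$ contains a cycle, it is a deformation of a blown-up primary Hopf surface.

c) {\rm (Nakamura \cite[(8.1)]{N1})} If $S$ contains two cycles, it is an even Inoue-Hirzebruch surface.
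\end{Th}

The argument of \cite{D20} combines a case analysis in Donaldson's basis with smoothings of the cycle. For assertion 2) it appears to be incomplete, at least in the arXiv version. In \cite[\S3]{D20} the contradiction comes from an equality $C'.E_k=-1$, where $E_k$ is an exceptional divisor on a deformation of $S$. But $E_k$ may contain $C'$. For example, blow up a point of an elliptic curve on a Hopf surface, and then the infinitely near point of the same curve. The elliptic curve acquires the class $-e_1-e_2$, there is a curve $C'$ of class $e_1-e_2$ disjoint from it, and $E_1=C'+E_2$ satisfies $C'.E_1=-1$. To rule out an isolated tree on $S$, we shall therefore produce further curves.

The other known route goes through the Global Spherical Shell conjecture, proved in a preprint of OpenAI \cite{O}, of which X.~Li \cite{Li} has written a detailed version. There, weighted index theory gives effective divisors on the infinite cyclic covering. Divisors of this kind had been studied by Dloussky and Teleman \cite{DT}, who left open whether their components are compact. In \cite{O} and \cite[\S5]{Li} compactness is obtained from residue currents in Sobolev spaces of negative order, uniformization of the components, and a separate argument excluding $\CC$. The theorem of Dloussky, Oeljeklaus and Toma \cite{DOT} then shows that $S$ is a Kato surface, and Theorem \ref{main} follows from the structure of these surfaces \cite{D84}.

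We keep only the first of these steps. Lemmas \ref{flat} and \ref{height} and the construction of the divisors in \S2 are essentially those of \cite{O}, and rest on the Fourier-Laplace method of Taubes \cite{Ta}. We give short proofs of them. The new part is \S\S3--4. Wente's inequality shows that a noncompact component meets all distant exceptional classes positively, and then it would meet a long piece of the lifted cycle negatively. Once the components are known to be compact, the dual graph of the maximal divisor turns out to be the graph of a map $\ZZ/n\to\ZZ/n$, and the theorem follows. We quote no result of \cite{D20}, \cite{O}, \cite{Li} or \cite{DOT}, and we use neither Donaldson's theorem nor the structure of Kato surfaces. The cycle is essential to the argument, so this is not a new proof of the general conjecture.

\section{Topological classes and flat line bundles}
Let $K$ be the canonical bundle. Recall \cite{BHPV} that $h^{1,0}(S)=0$, $\chi(\cO_S)=0$, $K^2=-n$, and that the intersection form is negative definite. For Enoki surfaces, Theorem \ref{main} is contained in Theorem \ref{quoted} a). So \emph{we assume from now on that $Z^2<0$ for every effective divisor $Z\neq0$ on $S$}. Adjunction and minimality then give
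\begin{equation}\label{nef}
K.Z\ge0\quad\text{for every effective }Z,\qquad K.C=-C^2>0.
\end{equation}

By Theorem \ref{quoted} b), $S$ is diffeomorphic to $(S^1\times S^3)\,\#\,n\,\overline{\CC\mathbb P}{}^2$. Let $\Pi:\tS\to S$ be the universal covering and $g$ a generator of its group $\ZZ$. The lifts of the exceptional spheres give a basis $(e_j)_{j\in\ZZ}$ of $H_2(\tS,\ZZ)=H^2_c(\tS,\ZZ)$ with
$$e_i.e_j=-\delta_{ij},\qquad K.e_j=-1,\qquad g_\star e_j=e_{j+n}.$$
It projects to a basis of $H_2(S,\ZZ)$ indexed by $\ZZ/n$. We put $e_I=\sum_{j\in I}e_j$. On $S$ or on $\tS$, a compact curve $Z$ of class $\sum a_je_j$ has arithmetic genus
\begin{equation}\label{genus}
p_a(Z)=1+\tfrac12(K.Z+Z^2)=1-\tfrac12\sum a_j(a_j+1)\le1.
\end{equation}
By projection, $K.Z\ge0$ also holds for compact effective divisors on $\tS$.

For $\lambda\in\CC^\star$, let $F_\lambda$ be the flat line bundle on $S$ whose sections are the functions on $\tS$ with $g^\star f=\lambda f$.

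\begin{Lem}\label{flat}
If $\lambda\ne1$, then $H^q(S,F_\lambda)=0$ for all $q$. For every $\lambda$,
$$H^0(S,\Omega^1\otimes F_\lambda)=H^0(S,\Omega^2\otimes F_\lambda)=H^2(S,F_\lambda)=0.$$
\end{Lem}
\begin{proof}
Since $K^2<0$, \eqref{nef} shows that $K\otimes F_\lambda$ has no section. By duality $H^2(S,F_\lambda)=0$. A nonzero section $f$ of $F_\lambda$ has a divisor of square zero, so it vanishes nowhere. Then $df/f\in H^0(S,\Omega^1)=0$ and $\lambda=1$. Riemann-Roch now gives the first assertion.

A section $\eta$ of $\Omega^1\otimes F_\lambda$ is closed, because $d\eta$ is a section of $K\otimes F_\lambda$. So $\eta=df$ on $\tS$, and $g^\star f-\lambda f$ is constant. If $\lambda\ne1$, adding a constant to $f$ makes it a section of $F_\lambda$, whence $\eta=0$. If $\lambda=1$, use $h^{1,0}=0$.
\end{proof}

We write $dd^c=\frac i\pi\partial\db$, and $\Delta u=dd^cu\wedge\omega/\omega^2$ for a Hermitian metric $\omega$.

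\begin{Lem}\label{height}
For a suitable metric $\omega$ on $S$ and a suitable choice of $g$, there is a smooth function $t:\tS\to\mathbb R$ with $t\circ g=t+1$ and $\Delta t=-1$.
\end{Lem}
\begin{proof}
Take $\omega$ with $dd^c\omega=0$ \cite{G}, and any $t$ with $t\circ g=t+1$. The image of $\Delta$ on $S$ consists of the functions of mean zero. So, after adding to $t$ a function on $S$, we may assume that $\Delta t$ is constant. If it were zero, $dd^ct$ would be an exact anti-self-dual form on $S$, hence zero, and $\partial t$ would be a nonzero holomorphic $1$-form on $S$. It remains to rescale $\omega$ and, if necessary, to replace $(g,t)$ by $(g^{-1},-t)$.
\end{proof}

We fix these choices and number the $e_j$ accordingly. The function $t$ is proper, and $t\to\pm\infty$ are the two ends of $\tS$. Norms and areas on $\tS$ refer to $\omega$.

\section{Effective divisors on the universal covering}
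A smooth form on $\tS$ is \emph{rapid} if it is $O(e^{-N|t|})$ for every $N$, together with all its derivatives. It is \emph{moderate} if, for some $N$, it is $O(e^{N|t|})$ together with all its derivatives.

\begin{Lem}\label{rapid}
1) Every rapid $(0,2)$-form is $\db$ of a rapid $(0,1)$-form.

2) Let $f$ be a moderate $(p,0)$-form such that $\db f$ is rapid. If $p=1$ or $2$, then $f$ is rapid. If $p=0$, then $df$ is rapid, so that $f$ converges rapidly to a constant at each end.
\end{Lem}
\begin{proof}
Put $\hat\eta(\lambda)=\sum_{k\in\ZZ}\lambda^{-k}(g^k)^\star\eta$. By Cauchy's inequalities for Laurent series, $\eta\mapsto\hat\eta$ identifies the rapid forms with the families of smooth $F_\lambda$-valued forms on $S$ which are holomorphic in $\lambda\in\CC^\star$. It commutes with $\db$. Thus the rapid $(p,\bullet)$-forms make up the relative Dolbeault complex of the bundle $(\Omega^p\otimes F_\lambda)_\lambda$ on $S\times\CC^\star$. The direct images $\cR^q$ of this bundle on $\CC^\star$ are coherent and $\CC^\star$ is Stein, so the cohomology of the complex is $H^0(\CC^\star,\cR^q)$.

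Suppose that $H^q(S,\Omega^p\otimes F_\mu)=0$ for all $\mu$. The exact sequences of stalks
$$\cR^q_\mu\xrightarrow{\lambda-\mu}\cR^q_\mu\to H^q(S,\Omega^p\otimes F_\mu)\to\cR^{q+1}_\mu\xrightarrow{\lambda-\mu}\cR^{q+1}_\mu$$
then show that $\cR^q=0$, by Nakayama's lemma, and that $\cR^{q+1}$ has no torsion. By Lemma \ref{flat} this applies to $(p,q)=(0,2)$, which proves 1). It also applies to $(p,q)=(1,0)$ and $(2,0)$.

Let $p=1$ or $2$ in 2). Using a cut-off function, we may assume that $f$ vanishes near one of the ends. Then $\hat f(\lambda)$ converges on a nonempty annulus. The section of $\cR^1$ defined by $\db f$ vanishes on this annulus, hence everywhere. So $\db f=\db f_0$ with $f_0$ rapid. On the annulus, $\hat f-\hat f_0\in H^0(S,\Omega^p\otimes F_\lambda)=0$, and therefore $f=f_0$. For $p=0$, apply this to $\partial f$.
\end{proof}

A \emph{framed bundle} is a holomorphic line bundle $L$ on $\tS$ with a smooth trivialization outside a compact set, in which $\db_L=\db+a$ with $a$ rapid. We give it a metric for which the trivialization is unitary near infinity. It has a Chern class $[L]\in H^2_c(\tS,\ZZ)$. Its Chern form is
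\begin{equation}\label{chern}
\alpha=\alpha^0+d\theta,
\end{equation}
where $\alpha^0$ is a compactly supported form representing $[L]$ and $\theta$ is real and rapid.

Products and duals of framed bundles are framed, and so is $\cO(Z)$ for a compact divisor $Z$. Every class in $H^2_c(\tS,\ZZ)$ comes from a framed bundle. Indeed, take a smooth bundle in this class with a connection $\nabla$ which is trivial outside a compact set, and let $\Theta$ be its curvature. Lemma \ref{rapid} gives a rapid $a$ with $\db a=-\Theta^{0,2}$, and $\nabla^{0,1}+a$ is integrable.

\begin{Lem}\label{limits}
Let $L$ be framed. A moderate holomorphic section $\sigma$ of $L$ has limits $\sigma(\pm\infty)\in\CC$, and $\sigma=0$ if $\sigma(-\infty)=0$. In particular, moderate holomorphic functions are constant. A moderate holomorphic section $\sigma$ of $K\otimes L$ is zero.
\end{Lem}
\begin{proof}
Near infinity $\sigma$ is a function or a $(2,0)$-form, and $\db\sigma=-a\wedge\sigma$ is rapid. Lemma \ref{rapid} gives the limits. In the two cases where we claim $\sigma=0$, it also shows that $|\sigma|e^{-Nt}\to0$ as $t\to-\infty$, for every $N$. The curvature is bounded and $\Delta t=-1$. So for large $N$ we have $\Delta(\log|\sigma|-Nt)>0$ wherever $\sigma\ne0$. The maximum principle gives $|\sigma|\le e^{Nt}\max_{t=0}|\sigma|$ on $\{t\le0\}$. Let $N\to\infty$.
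\end{proof}

\begin{Prop}\label{section}
A framed bundle $L$ with $[L]^2=K.[L]$ has a nonzero moderate holomorphic section.
\end{Prop}
\begin{proof}
Put $\delta_L=2^{-t}\,\db_L\,2^t$ and consider, on the Sobolev space $W^1$, the operator
$$P_L=\delta_L+\delta_L^*:\ W^1\bigl((\Lambda^{0,0}\oplus\Lambda^{0,2})\otimes L\bigr)\to L^2(\Lambda^{0,1}\otimes L).$$

\emph{The operator $P_\cO$ is invertible.} By Parseval's formula, $\eta\mapsto\hat\eta$ decomposes it into the operators $\delta_\cO+\delta_\cO^*$ acting on $F_\lambda$-valued forms on $S$, for $|\lambda|=1$. Multiplication by $2^t$ identifies the $\delta_\cO$-complex of $F_\lambda$ with the Dolbeault complex of $F_{2\lambda}$, which is exact by Lemma \ref{flat}. So these operators are invertible, and uniformly so because the circle is compact.

\emph{The operator $P_L$ is Fredholm of index $0$.} This is the usual excision argument (compare \cite{GL}, \cite{Bu}). Let $L$ be trivialized outside a compact subset $M$ of an open set $U\Subset\tS$. Choose $k$ such that $U$ embeds in $S'=\tS/\langle g^k\rangle$, and extend $L|_U$ trivially to a smooth bundle $L'$ on $S'$. Let $Q$ and $Q'$ be the Dolbeault-Dirac operators on $S'$ with coefficients in the trivial bundle and in $L'$. Take a real $\varphi\in C_c^\infty(U)$ equal to $\pi/2$ near $M$. The rotation
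$$(x,y)\mapsto(x\cos\varphi-y\sin\varphi,\ x\sin\varphi+y\cos\varphi)$$
takes an $L$-valued form on $\tS$ and a form on $S'$ to a form on $\tS$ and an $L'$-valued form on $S'$. It is invertible. It conjugates $P_L\oplus Q$ to $P_\cO\oplus Q'$, up to an operator of order zero whose coefficients tend to $0$ at infinity. Such an operator is compact from $W^1$ to $L^2$. So $P_L$ is Fredholm, and the index theorem on $S'$ gives
$$\operatorname{ind}P_L=\operatorname{ind}Q'-\operatorname{ind}Q=\tfrac12\bigl([L]^2-K.[L]\bigr)=0.$$

\emph{Conclusion.} By interior elliptic estimates, a holomorphic section whose $L^2$ norm on $\{|t|\le R\}$ grows at most exponentially is moderate. Let $(f,\beta)\in\ker P_L$. The forms $\delta_Lf$ and $\delta_L^*\beta$ are orthogonal, so both vanish. Then $2^{-t}\,\bar*\beta$ is a moderate holomorphic section of $K\otimes L^{-1}$, and $\beta=0$ by Lemma \ref{limits}. If $f\ne0$, then $2^tf$ is the section we want.

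Otherwise $P_L$ is injective, hence bijective. Let $\chi$ be a smooth section of $L$ equal to $1$ near $-\infty$ and to $0$ near $+\infty$. The form $2^{-t}\db_L\chi$ is rapid and $\delta_L$-closed. It is thus orthogonal to the image of $\delta_L^*$, and so equals $\delta_Lf$ for some $f\in W^1$. The section $\chi-2^tf$ is holomorphic and moderate. It is nonzero because $2^{-t}\chi\notin L^2$.
\end{proof}

For each $j\in\ZZ$ we choose a framed bundle $L_j$ of class $e_j$, with Chern form $\alpha_j$, and a moderate holomorphic section $\sigma_j\ne0$, with divisor $E_j$. We do this equivariantly, so that $E_{j+n}=gE_j$. Since $\sigma_j(-\infty)\ne0$, \emph{the function $t$ is bounded below on $E_j$}. Moreover
\begin{equation}\label{zero}
\sigma_j(+\infty)=0,
\end{equation}
since otherwise $E_j$ would be a compact effective divisor with $K.E_j=K.e_j=-1$.

\section{Compactness of the irreducible components}
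We first determine the classes of the compact curves. Classes of the shape found here are familiar from \cite{N2} and \cite{D20}.

\begin{Lem}\label{classes}
1) The class of a compact effective divisor $Z\ne0$ on $\tS$ has at least one positive coefficient.

2) A connected reduced compact curve $Z\subset\tS$ is a tree of nonsingular rational curves with normal crossings. Its class is $e_h-e_I$, with $h\notin I$ and $|I|=1+K.Z\ge1$.
\end{Lem}
\begin{proof}
1) Suppose that $Z=-\sum c_je_j$ with all $c_j\ge0$. The framed bundle $\cO(Z)\otimes\bigotimes L_j^{c_j}$ has class $0$, and it has a nonzero moderate section vanishing on $Z$. Its dual has a nonzero moderate section by Proposition \ref{section}. The product is a nonconstant moderate holomorphic function, contrary to Lemma \ref{limits}.

2) We have $p_a(Z)\ge0$. By 1) and \eqref{genus}, one coefficient equals $1$, the others equal $0$ or $-1$, and $p_a(Z)=0$.
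\end{proof}

We call $h$ the \emph{head} of $Z$ and write $I=I(Z)$. Thus $e_j.Z$ equals $-1$ if $j=h$, $1$ if $j\in I(Z)$, and $0$ otherwise. Distinct irreducible compact curves have distinct heads, because their intersection number would otherwise be negative.

Let $\tC$ be a connected component of $\Pi^{-1}(C)$. By the lemma it is not a cycle. So it is an infinite chain $\sum_{i\in\ZZ}C_i$, stable under a nontrivial power of $g$. We number it so that $C_i$ goes to the end $+\infty$ as $i\to+\infty$.

\begin{Lem}\label{chain}
Every $j\in\ZZ$ belongs to $I(C_i)$ for some $i$. If $j$ is the head of $C_m$, we can take $i<m$.
\end{Lem}
\begin{proof}
Suppose that $C_m\subset E_j$. Since $t$ is bounded below on $E_j$, there is $i<m$ with $C_i\not\subset E_j$ and $C_{i+1}\subset E_j$. Then $e_j.C_i>0$, that is, $j\in I(C_i)$. If $j$ is the head of $C_m$, then $e_j.C_m<0$, so $C_m\subset E_j$ and the second assertion follows.

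It remains to exclude that $E_j$ contains no $C_i$. For large $i$ we have $e_j.C_i=0$. So $\sigma_j$ would have no zero on $C_i$, and $dd^c\log|\sigma_j|=-\alpha_j$ there. The $C_i$ are finite in number up to translation. Hence the oscillation of $\log|\sigma_j|$ on $C_i$ would be at most a fixed multiple of $\sup_{C_i}|\alpha_j|$. These bounds are summable, which contradicts \eqref{zero}.
\end{proof}

The next lemma is Wente's inequality \cite{W}. What matters is that the constant does not depend on the Riemann surface. For this fact and the method of level curves, see Topping \cite{To}.

\begin{Lem}\label{wente}
Let $X$ be a compact connected Riemann surface with nonempty smooth boundary, and let $G\ge0$ be its Green function, with singularity $-\log|z|$ at an interior point. For smooth real functions $x,y$ on $X$,
$$\Bigl|\int_XG\,dx\wedge dy\Bigr|\le2\pi\,\|dx\|_{L^2}\|dy\|_{L^2}.$$
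\end{Lem}
\begin{proof}
Fix a conformal metric. For almost every $r>0$, the set $\gamma_r=\{G=r\}$ is a union of circles, and $\int_{\gamma_r}|dG|=2\pi$. On each circle we may subtract from $x$ one of its values without changing $\int x\,dy$. So Stokes and Cauchy-Schwarz give
$$\Bigl|\int_{G>r}dx\wedge dy\Bigr|\le\int_{\gamma_r}|dx|\int_{\gamma_r}|dy|\le2\pi\Bigl(\int_{\gamma_r}\frac{|dx|^2}{|dG|}\Bigr)^{1/2}\Bigl(\int_{\gamma_r}\frac{|dy|^2}{|dG|}\Bigr)^{1/2}.$$
Integrate over $r$, and apply Cauchy-Schwarz again, then the coarea formula.
\end{proof}

\begin{Prop}\label{positive}
Let $B$ be a noncompact irreducible component of some $E_i$. If $B\not\subset E_j$, then $e_j.B>0$.
\end{Prop}
The integer $e_j.B$ is well defined, because $e_j$ has compact support.
\begin{proof}
We first show that the area of $E_i$ in $W_k=\{k\le t\le k+1\}$ grows at most exponentially. Scale $\sigma_i$ so that $u=\log|\sigma_i|\le0$, and choose $c>0$ with $dd^cu\ge-c\,\omega$. Consider the quasi-plurisubharmonic functions $v\le0$ on the connected manifold $\tS$ which satisfy $dd^cv\ge-c\,\omega$ and $\int_{W_0}|v|\le1$. By the compactness theorem for subharmonic functions \cite[Thm 4.1.9]{H}, they form a bounded set in $L^1_{\rm loc}$. Put $m_k=\int_{W_k}|u|$ and take $v=u\circ g^k/(1+m_k)$. We get $m_{k+1}\le c'(1+m_k)$ with $c'$ independent of $k$. So $m_k$ grows at most exponentially. The same holds for the area, as we see by testing the current $[E_i]=dd^cu+\alpha_i$ on the translates of a cut-off multiple of $\omega$.

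Now assume $e_j.B\le0$. We shall prove that $\sigma_j$ vanishes on $B$. Write $\alpha_j=\alpha^0+d\theta$ as in \eqref{chern}, and pull everything back to the normalization $\hat B$ of $B$. This is a connected surface and $\int_{\hat B}\alpha^0\le0$. Hence $\alpha^0\le d\theta'$ for some compactly supported $1$-form $\theta'$ on $\hat B$. There is a locally finite decomposition
$$\theta+\theta'=\sum_\nu x_\nu\,dy_\nu\quad\text{on }\hat B,\qquad M:=\sum_\nu\|dx_\nu\|_{L^2(\hat B)}\|dy_\nu\|_{L^2(\hat B)}<\infty.$$
Indeed, finitely many terms suffice for $\theta'$. For $\theta$, lift a finite atlas and a partition of unity from $S$. Take for $y_\nu$ a cut-off coordinate function of a chart, with $x_\nu$ supported in the same chart. On the charts meeting $W_k$, $|dy_\nu|$ is bounded and $|dx_\nu|=O(e^{-N|k|})$ for every $N$. The area of $B$ in these charts grows at most exponentially, so the series converges.

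Let $z\in\hat B$, and let $R>t(z)$ be a regular value of $t$ on $\hat B$. Let $X$ be the connected component of $z$ in $\{t\le R\}\subset\hat B$. It is compact, because $t$ is bounded below on $B$. Its boundary is nonempty, because $\hat B$ is connected and noncompact. Let $G$ be its Green function with pole $z$. If $\sigma_j(z)\ne0$, then
$$dd^c\log|\sigma_j|\ge-\alpha_j\ge-\sum_\nu dx_\nu\wedge dy_\nu\quad\text{on }X.$$
The Poisson-Jensen formula and Lemma \ref{wente} give
$$\log|\sigma_j(z)|\le\max_{\partial X}\log|\sigma_j|+\sum_\nu\int_XG\,dx_\nu\wedge dy_\nu\le\max_{t=R}\log|\sigma_j|+2\pi M.$$
By \eqref{zero} the right side tends to $-\infty$ as $R\to\infty$. So $\sigma_j(z)=0$.
\end{proof}

\begin{Th}\label{compact}
All irreducible components of the divisors $E_j$ are compact. Every $j\in\ZZ$ is the head of exactly one irreducible compact curve $D_j\subset\tS$.
\end{Th}
\begin{proof}
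Suppose that $B$ is a noncompact component. Since $\inf_{E_j}t\to+\infty$ as $j\to+\infty$, Proposition \ref{positive} gives $j_0$ such that $e_j.B\ge1$ for all $j\ge j_0$. Fix $k$ so large that only indices $j\ge j_0$ occur in the classes of the $C_i$ with $i\ge k$. For $l\ge k$, write the class of $Z_l=C_k+\cdots+C_l$ as $e_h-e_I$. Since $B$ is not a component of $Z_l$,
\begin{equation}\label{key}
0\le Z_l.B\le e_h.B-|I|.
\end{equation}
By \eqref{nef}, $|I|=1+K.Z_l$ tends to infinity with $l$.

On the other hand, $h$ is the head of some $C_m$ with $k\le m\le l$, and of no other curve. By Lemma \ref{chain}, $h\in I(C_i)$ for some $i<m$. The coefficient of $e_h$ in $Z_l$ is $1$, so $i<k$. The indices occurring in the $C_i$ with $i<k$ are bounded above, and $h\ge j_0$. So $h$ takes only finitely many values as $l$ varies. This contradicts \eqref{key}.

Thus $E_j$ is a locally finite sum of compact curves. Since $e_j.E_j=-1$, one of them meets $e_j$ negatively, that is, has head $j$. Uniqueness was noted above.
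\end{proof}

\section{Trees and connected components of the maximal divisor}
We have $gD_j=D_{j+n}$, so the $D_j$ project onto exactly $n$ rational curves of $S$. There is no other curve on $S$, because the classes of the irreducible curves are linearly independent. Indeed, write a relation as $Z_+=Z_-$, with $Z_\pm$ effective and without common component. Then $Z_\pm^2=Z_+.Z_-\ge0$, so $Z_\pm=0$.

Put $I_j=I(D_j)$, a finite nonempty set. Let $[P]$ be $1$ if $P$ holds and $0$ otherwise. For $a\ne b$,
\begin{equation}\label{inter}
0\le D_a.D_b=[b\in I_a]+[a\in I_b]-|I_a\cap I_b|.
\end{equation}

\begin{Lem}\label{two}
1) There is no circuit $j_1\in I_{j_0}$, $j_2\in I_{j_1}$, \dots, $j_0\in I_{j_r}$.

2) An integer $k$ belongs to at most two of the sets $I_j$.
\end{Lem}
\begin{proof}
1) For a shortest circuit, $D_{j_0}+\cdots+D_{j_r}$ would have no positive coefficient, contrary to Lemma \ref{classes}.

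2) Let $k\in I_a\cap I_b\cap I_c$ with $a,b,c$ distinct. By \eqref{inter}, $b\in I_a$ or $a\in I_b$, and likewise for the other two pairs. By 1) we may name the indices so that $b,c\in I_a$ and $c\in I_b$, and then $a\notin I_b$. Now $I_a\cap I_b$ contains the distinct elements $c$ and $k$, so $D_a.D_b<0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{classes} the maximal divisor has normal crossings. Let $\Gamma$ be its dual graph, with vertex set $\ZZ/n$ and one edge for each double point. By \eqref{genus}, no connected component of $\Gamma$ has more edges than vertices. So $\Gamma$ has at most $n$ edges.

Since there are no circuits, we can choose $\tau(j)\in I_j$ with $I_{\tau(j)}\cap I_j=\emptyset$, and with $\tau(j+n)=\tau(j)+n$. By \eqref{inter}, $D_j$ meets $D_{\tau(j)}$. These intersection points are distinct for distinct $j$, because $\tau(\tau(j))\ne j$. They give $n$ edges of $\Gamma$, hence all of them. Therefore \emph{$\Gamma$ is the graph of the map $\tau:\ZZ/n\to\ZZ/n$}, with an arrow from each $j$ to $\tau(j)$. Like any map of a finite set to itself, $\tau$ has exactly one periodic orbit in each connected component of its graph. The rest of the component consists of trees whose arrows point towards this orbit. In particular, every connected component of the maximal divisor contains a cycle.

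Lemmas \ref{chain} and \ref{two} together give:
\begin{itemize}
\item[$(\ast)$] each $k\in\ZZ$ belongs to at most one $I_j$ with $D_j\not\subset\tC$.
\end{itemize}

1) By $(\ast)$, each vertex of $\Gamma$ receives at most one arrow from the vertices outside $C$. Applied to the curves of $A$, this says that the trees are chains attached by one end. Applied to a curve of $C$, it says that at most one chain meets this curve.

2) The component $C'$ contains a cycle. Let $\tC'$ be an infinite chain above that cycle. Lemma \ref{chain} applies to $\tC'$ as well, so each $k$ belongs to some $I_j$ with $D_j\subset\tC'$. By $(\ast)$, a curve $D_j$ outside $\tC\cup\tC'$ would have $I_j=\emptyset$, which is impossible. So the maximal divisor is the sum of the two cycles. By Theorem \ref{quoted} c), $S$ is an Inoue-Hirzebruch surface.
\end{proof}

\section{Application: the classes of the cycle and of its component}
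We end with the numerical statements of \cite{D20}. Let $\sharp(C)$ be the number of curves of $C$, and let $m=[H_1(S,\ZZ):H_1(C,\ZZ)]$. On an Enoki surface, $m=1$ and the curves of $C$ have the classes $e_j-e_{j+1}$ by construction. So we continue to leave these surfaces aside.

\begin{Cor}\label{formulas}
The class of $D$ is $-e_{\mathfrak D}$ for a subset $\mathfrak D\subset\ZZ/n$. Moreover $m\in\{1,2\}$ and
$$\sharp(C)-C^2=m\,b_2(S).$$
If $m=1$, the curves of $C$ have classes $e_j-e_{I_j}$, where the $I_j$, taken modulo $n$, form a partition of $\ZZ/n$. We have $m=2$ if and only if $\sharp(C)=n$.
\end{Cor}
Among the surfaces with a cycle of negative square, the condition $\sharp(C)=n$ characterizes the odd Inoue-Hirzebruch surfaces \cite{N1}.
\begin{proof}
The first assertion follows from $p_a(D)=1$ and \eqref{genus}. The preimage of $C$ consists of $m$ chains. As in the proof of 2) above, two chains already contain all the $D_j$. So $m\le2$, and $\sharp(C)=n$ if $m=2$.

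By Lemma \ref{chain}, the sets $I_j$ with $D_j\subset\tC$ cover $\ZZ$. They are also disjoint. Indeed, let $k\in I_a\cap I_b$, with $D_a\subset\tC$ and $b=\tau^r(a)$, $r\ge1$. The class of the subchain from $D_a$ to $D_b$ has coefficients $\ge-1$. So $k$ is the head of one of its curves, and $k,\tau(k),\ldots,b$ is a circuit, contrary to Lemma \ref{two}.

The stabilizer of $\tC$ is generated by $g^m$. Summing $|I_j|=1+K.D_j$ over one period, we get $mn=\sharp(C)+K.C=\sharp(C)-C^2$. In particular $\sharp(C)=n$ forces $m>1$. For $m=1$, the partition of $\ZZ$ descends to $\ZZ/n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHPV} {\sc W. Barth, K. Hulek, C. Peters, A. Van de Ven}: Compact complex surfaces. {\em Second edition, Springer (2004).}
\bibitem{Bu} {\sc U. Bunke}: A $K$-theoretic relative index theorem and Callias-type Dirac operators. {\em Math. Ann. 303 (1995), 241--279.}
\bibitem{D84} {\sc G. Dloussky}: Structure des surfaces de Kato. {\em M\'em. Soc. Math. France 14 (1984).}
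\bibitem{D20} {\sc G. Dloussky}: Non K\"ahlerian surfaces with a cycle of rational curves. {\em arXiv:2006.10849 (2020).}
\bibitem{DOT} {\sc G. Dloussky, K. Oeljeklaus, M. Toma}: Class VII$_0$ surfaces with $b_2$ curves. {\em Tohoku Math. J. 55 (2003), 283--309.}
\bibitem{DT} {\sc G. Dloussky, A. Teleman}: Infinite bubbling in non-K\"ahlerian geometry. {\em Math. Ann. 353 (2012), 1283--1314.}
\bibitem{E} {\sc I. Enoki}: Surfaces of class VII$_0$ with curves. {\em Tohoku Math. J. 33 (1981), 453--492.}
\bibitem{G} {\sc P. Gauduchon}: Le th\'eor\`eme de l'excentricit\'e nulle. {\em C. R. Acad. Sci. Paris 285 (1977), 387--390.}
\bibitem{GL} {\sc M. Gromov, H. B. Lawson}: Positive scalar curvature and the Dirac operator on complete Riemannian manifolds. {\em Publ. Math. IH\'ES 58 (1983), 83--196.}
\bibitem{H} {\sc L. H\"ormander}: The analysis of linear partial differential operators I. {\em Springer (1983).}
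\bibitem{Li} {\sc X. Li}: On classification of Class VII surfaces. {\em arXiv:2612.13323 (2026).}
\bibitem{N1} {\sc I. Nakamura}: On surfaces of class VII$_0$ with curves. {\em Invent. Math. 78 (1984), 393--443.}
\bibitem{N2} {\sc I. Nakamura}: On surfaces of class VII$_0$ with curves, II. {\em Tohoku Math. J. 42 (1990), 475--516.}
\bibitem{O} {\sc OpenAI}: Global Spherical Shells on Minimal Surfaces of Class VII. {\em Preprint dated 24 September 2026, github.com/openai/math, result 060.}
\bibitem{Ta} {\sc C. H. Taubes}: Gauge theory on asymptotically periodic $4$-manifolds. {\em J. Differential Geom. 25 (1987), 363--430.}
\bibitem{To} {\sc P. Topping}: The optimal constant in Wente's $L^\infty$ estimate. {\em Comment. Math. Helv. 72 (1997), 316--328.}
\bibitem{W} {\sc H. C. Wente}: An existence theorem for surfaces of constant mean curvature. {\em J. Math. Anal. Appl. 26 (1969), 318--344.}
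\end{thebibliography}
\end{document}
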